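\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Groups elementarily equivalent to a free nilpotent group:\\ a short proof via elementary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Myasnikov and Sohrabi that the groups elementarily equivalent to the Hall completion $N_{r,c}(R)$ of a free nilpotent group, over any binomial domain $R$, are the abelian deformations of the groups $N_{r,c}(S)$ with $S\equiv R$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The elementary classification problem}

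Given a group $G$, one would like an algebraic description of all groups $H$ that satisfy the same first-order sentences as $G$, in symbols $H\equiv G$. W.~Szmielew \cite{Sz} found such a description for abelian groups. For finitely generated nilpotent $G$ and $H$, F.~Oger \cite{Oger} proved that $G\equiv H$ exactly when $G\times\Z\cong H\times\Z$. When $H$ is allowed to be arbitrary, nonstandard models of the ring $\Z$ enter the answer.

\subsection{Earlier work on nilpotent groups}

A.~Mal'cev \cite{Mal} recovered a ring $R$ from the group $UT_3(R)$ by first-order formulas, using the centralizers of two standard elements. O.~Belegradek \cite{B92,B94} described the groups elementarily equivalent to unitriangular groups. He discovered that in such groups these centralizers need not split over the center, which is why symmetric 2-cocycles occur in the description. A.~Myasnikov and M.~Sohrabi solved the problem for free nilpotent groups, first in class two \cite{MS09} and then in every class and over every binomial domain \cite{MS11}.

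The proof in \cite{MS11} interprets the graded Lie ring in the group, applies Myasnikov's theorem on the largest ring of scalars of a bilinear map \cite{My}, and computes that ring. It then uses the Hall--Petresco formula to define powers of basic commutators, and recognizes $H$ through a presentation by generators and relations. The largest ring of scalars also underlies the later work \cite{MS13,So} on other nilpotent groups and on rings.

\subsection{Results and the plan of the paper}

Fix $r,c\geq2$. We prove the three theorems of \cite{MS11}, the first of which is the main one. The terms used in them are defined below.

\begin{thm}[Characterization Theorem]\label{main}
Let $R$ be a binomial domain. Every group $H\equiv N_{r,c}(R)$ is an abelian deformation of $N_{r,c}(S)$ for some ring $S\equiv R$.
\end{thm}

\begin{thm}\label{converse}
Let $R$ be a binomial domain and let $S\equiv R$. Then $H\equiv N_{r,c}(R)$ for every abelian deformation $H$ of $N_{r,c}(S)$.
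\end{thm}

\begin{thm}\label{proper}
For some ring $S\equiv\Z$, independent of $r$ and $c$, the group $N_{r,c}(S)$ has an abelian deformation that is not isomorphic to $N_{r,c}(T)$ for any binomial domain $T$.
\end{thm}

Our contribution is the proof of Theorem~\ref{main} in Section~\ref{sec:main}. We place $H$ inside a Hall completion as an elementary subgroup and determine which subset it is. Its multiplication is then inherited and does not have to be reconstructed. This removes the need for the largest ring of scalars, the interpretation of the Lie ring, the definability of exponentiation, and the presentation. Sections~\ref{sec:conv} and~\ref{sec:proper} prove Theorems~\ref{converse} and~\ref{proper}, following the strategy of \cite{MS11}. No result of \cite{B92,B94,MS09,MS11} is assumed.

\subsubsection{Free nilpotent groups and their Hall completions}\label{hall}

We use the classical results of Hall, Magnus and Witt; see \cite{Hall} and \cite[Chapter~5]{MKS}. Put $[g,h]=g^{-1}h^{-1}gh$. Let $N(\Z)$ be the free nilpotent group of class $c$ on $\bar x=(x_1,\dots,x_r)$. List its basic commutators $u_1,\dots,u_n$ in order of nondecreasing weight $\wt(u_j)\le c$, with $u_i=x_i$ for $i\le r$. Each element is uniquely a product $u_1^{a_1}\cdots u_n^{a_n}$ with integer \emph{coordinates} $a_j$. The coordinates of products and powers are given by integer-valued rational polynomials.

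A \emph{binomial domain} is an integral domain $R$ of characteristic zero that contains $\binom ak$ for all $a\in R$ and $k\geq 1$. This condition is expressed by first-order axioms. Integer-valued polynomials can be evaluated in such an $R$, and the polynomials above define a group with exponents in $R$ on the set of products $u_1^{a_1}\cdots u_n^{a_n}$, $a_j\in R$. This is the \emph{Hall completion} $N(R)=N_{r,c}(R)$. A rational polynomial that vanishes at all integer points is zero, so \emph{polynomial identities between coordinates pass from $N(\Z)$ to $N(R)$}.

Let $\G_k=\G_k(R)$ consist of the elements of $N(R)$ whose coordinates of weight less than $k$ vanish. We need the following standard facts.
\begin{itemize}
\item The $\G_k$ are subgroups, $[\G_k,\G_l]\le\G_{k+l}$, and $\G_{c+1}=1$. In particular $\G_c$ is central.
\item For $k\le c$, exponentiation makes $L_k=\G_k/\G_{k+1}$ a free $R$-module on the $u_j$ of weight $k$.
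\item Commutation makes $L=L_1\oplus\dots\oplus L_c$ the free nilpotent Lie $R$-algebra of class $c$ on the images $X_i$ of the $x_i$. Here $L_k$ is the module of homogeneous Lie polynomials of degree $k$ in the free associative algebra $R\langle X_1,\dots,X_r\rangle$.
\end{itemize}
Over $\Z$ these are the results just cited. They pass to $R$ by the principle above and by tensoring with the torsion-free group $R^+$.

For $i\le r$ let $\lambda_i(g)$ be the $i$-th coordinate of $g$. The maps $\lambda_i\colon N(R)\to R^+$ are homomorphisms, and their common kernel is $\G_2$.

\subsubsection{Abelian deformations}

Let $A$ be a multiplicative abelian group. A \emph{symmetric 2-cocycle} is a function $f\colon S\times S\to A$, where $S$ is a ring, such that
\[
f(a,0)=1,\quad f(a,b)=f(b,a),\quad f(a,b)f(a+b,d)=f(a,b+d)f(b,d).
\]
The rule $(a,z)(b,z')=(a+b,zz'f(a,b))$ defines an abelian extension $E(f)$ of $A$ by $S^+$, and every such extension arises in this way. It splits exactly when $f=\partial t$ for some $t\colon S\to A$ with $t(0)=1$, where
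\[
\partial t(a,b)=t(a)t(b)t(a+b)^{-1}.
\]

Let $S$ be a binomial domain and let $f^1,\dots,f^r\colon S\times S\to\G_c(S)$ be symmetric 2-cocycles. Write $N(S,\bar f)$ for the set $N(S)$ with the product
\[
g*h=gh\prod_{i=1}^r f^i(\lambda_ig,\lambda_ih).
\]
The extra factors are central and are killed by every $\lambda_i$. So the cocycle identity gives associativity, and $g$ has inverse $g^{-1}\prod_i f^i(\lambda_ig,-\lambda_ig)^{-1}$. A group isomorphic to some $N(S,\bar f)$ is an \emph{abelian deformation} of $N(S)$. In coordinates this is the definition of \cite{MS11}.

\begin{rem}\label{twist}
Let $S\subseteq R$ be binomial domains, so that $N(S)\le N(R)$. Suppose that $t_i\colon S\to\G_c(R)$, $1\le i\le r$, satisfy $t_i(0)=1$, and that each $f^i=\partial t_i$ takes its values in $\G_c(S)$. Then the $f^i$ are symmetric 2-cocycles, and
\[
\Phi\colon N(S,\bar f)\to N(R),\qquad \Phi(g)=g\prod_{i=1}^r t_i(\lambda_ig),
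\]
is a homomorphism, because $f^i(a,b)t_i(a+b)=t_i(a)t_i(b)$. Since $\lambda_i\Phi(g)=\lambda_ig$, the map $\Phi$ is injective, and it is bijective if $S=R$.
\end{rem}

\subsubsection{Elementary substructures}

We write $A\preceq B$ when $A$ is an elementary substructure of $B$. Besides compactness and the theorems of \L o\'s and L\"owenheim--Skolem, we use three textbook facts \cite{CK}.
\begin{itemize}
\item (Frayne) If $A\equiv B$, then $A$ embeds elementarily in an ultrapower of $B$.
\item (Tarski--Vaught) A subset $A$ of $B$ is an elementary substructure if and only if every formula with parameters in $A$ that has a solution in $B$ has one in $A$.
\item In a countable language, an ultrapower by a nonprincipal ultrafilter on $\mathbb N$ is $\aleph_1$-saturated.
\end{itemize}

\section{Proof of the characterization theorem}\label{sec:main}

In Subsection~\ref{outline} we state four lemmas and deduce the theorem. The lemmas are proved in Subsection~\ref{proofs}. Throughout, $R$ is an arbitrary binomial domain, $G=N(R)$, and $C_i$ is the centralizer $C_G(x_i)$.

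\subsection{The main steps}\label{outline}

The first lemma is stated without proof in \cite{MS11}.

\begin{lem}\label{cent}
$C_i=x_i^R\times\G_c$. Consequently the center of $G$ is $\G_c$.
\end{lem}

For $j>r$ let $x_{i(j)}$ be the first entry of the commutator $u_j$, and let $w_j(y)$ be the result of replacing that one entry by $y$. For example, $[[x_2,x_1],x_2]$ gives $[[y,x_1],x_2]$. For $Y\subseteq G$ put $w_j(Y)=\{w_j(y):y\in Y\}$. Products of these sets are taken elementwise, in order of increasing $j$.

\begin{lem}\label{words}
For $k\ge2$,
\[
\G_k(R)=\prod_{\wt(u_j)\ge k}w_j\bigl(x_{i(j)}^R\bigr).
\]
Moreover, $\G_k$ is defined in $G$ by a parameter-free formula independent of $R$.
\end{lem}

\begin{lem}\label{basis}
There is a parameter-free formula $\beta(y_1,\dots,y_r)$, independent of $R$, that defines in $G$ the orbit of $\bar x$ under $\mathrm{Aut}(G)$.
\end{lem}

\begin{lem}\label{ring}
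If $H\preceq G$ contains $x_1,\dots,x_r$, then there is a subring $S\preceq R$ such that $\lambda_i(H)=\lambda_i(H\cap C_i)=S$ for all $i\le r$.
\end{lem}

The formula $\beta$ adapts the conditions defining a base in \cite{Mal,B92,MS09}, and Lemma~\ref{ring} rests on Mal'cev's interpretation of the ring. As in \cite{B94,MS11}, the cocycles will come from the centralizers. Like \cite{MS11}, we exploit the fact that a commutator ignores central factors in its entries.

\begin{proof}[Proof of Theorem~\ref{main}]
By Frayne's theorem, $H$ embeds elementarily in an ultrapower of $N(R)$. Coordinates identify this ultrapower with $N(R^*)$, where $R^*\equiv R$ is the corresponding ultrapower of $R$. Replacing $R$ by $R^*$, we may assume that $H\preceq G$. Then $H$ contains a tuple satisfying $\beta$ in $G$. By Lemma~\ref{basis}, after moving $H$ by an automorphism of $G$ we may assume that $x_1,\dots,x_r\in H$. Let $S\preceq R$ be given by Lemma~\ref{ring}. Thus $S\equiv R$, and $S$ is a binomial domain.

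We first compute $H\cap\G_2(R)$. For $j>r$ and central $z$ we have $w_j(yz)=w_j(y)$. Lemmas~\ref{cent} and~\ref{words} therefore give $\G_2(R)=\prod_{j>r}w_j(C_{i(j)})$, and
\begin{equation}\label{key}
H\cap\G_2(R)=\prod_{j>r}w_j\bigl(H\cap C_{i(j)}\bigr)
=\prod_{j>r}w_j\bigl(x_{i(j)}^S\bigr)=\G_2(S).
\end{equation}
The first equality holds because $H\preceq G$ contains $\bar x$. The second holds because $H\cap C_i$ and $x_i^S$ agree modulo the center. The third is Lemma~\ref{words} for the ring $S$.

For each $i\le r$ and $a\in S$, choose $t_i(a)\in\G_c(R)$, with $t_i(0)=1$, such that
\[
s_i(a):=x_i^a\,t_i(a)\in H.
\]
Then $f^i(a,b):=\partial t_i(a,b)=s_i(a)s_i(b)s_i(a+b)^{-1}$ lies in $H\cap\G_c(R)$, which equals $\G_c(S)$ by \eqref{key}. Remark~\ref{twist} gives an embedding $\Phi\colon N(S,\bar f)\to G$ with
\[
\Phi(x_1^{a_1}\cdots x_r^{a_r}v)=s_1(a_1)\cdots s_r(a_r)\,v
\qquad(a_i\in S,\ v\in\G_2(S)).
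\]
By \eqref{key} its image lies in $H$. Conversely, let $h\in H$ and put $a_i=\lambda_i(h)\in S$. Then $(s_1(a_1)\cdots s_r(a_r))^{-1}h$ belongs to $H\cap\G_2(R)=\G_2(S)$, so $h$ is in the image. Hence $H\cong N(S,\bar f)$.
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{cent}]
Let $v\in L_k$ with $k<c$, and suppose that $vX_i=X_iv$. We claim that $v\in RX_i^k$. If not, choose a monomial $M$ of $v$ that begins with the fewest letters $X_i$, say $s<k$ of them. Then $MX_i$ occurs in $vX_i$ and begins with exactly $s$ letters $X_i$, whereas every monomial of $X_iv$ begins with more. This proves the claim. If $k\ge2$ it follows that $v=0$, since a Lie polynomial of degree $k$ vanishes when the variables are made to commute.

Now let $g\in C_i$. The case $k=1$ gives $g=x_i^ag'$ with $g'\in C_i\cap\G_2$. The cases $k=2,\dots,c-1$, applied in turn, give $g'\in\G_c$. The reverse inclusion and the directness of the product are clear. Finally, the center lies in $C_1\cap C_2=\G_c$.
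\end{proof}

\begin{proof}[Proof of Lemma~\ref{words}]
If $u_j$ has weight $k$, then $w_j(x_{i(j)}^b)$ lies in $\G_k$ and has the same image in $L_k$ as $u_j^b$, because the bracket of $L$ is $R$-bilinear. Hence
\[
\G_k=\Bigl(\prod_{\wt(u_j)=k}w_j\bigl(x_{i(j)}^R\bigr)\Bigr)\G_{k+1},
\]
and the equality follows by downward induction from $\G_{c+1}=1$.

In $\prod_{\wt(u_j)\ge k}u_j$, replace each entry of each commutator by its own variable. All values of the resulting word lie in $\G_k$, and we have just shown that they exhaust $\G_k$. This gives the formula.
\end{proof}

Write $g\sim h$ for the definable relation $g\G_3=h\G_3$. By Lemma~\ref{cent}, for $i\ne j$,
\begin{equation}\label{bil}
[g,h]\sim[x_i,x_j]^{\lambda_i(g)\lambda_j(h)}\qquad(g\in C_i,\ h\in C_j).
\end{equation}
The exponent is determined by the class modulo $\G_3$, since $[X_i,X_j]$ is, up to sign, a basis element of $L_2$.

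\begin{proof}[Proof of Lemma~\ref{basis}]
Using the formulas for $\G_2$ and $\G_3$, let $\beta(\bar y)$ say:
\begin{enumerate}
\item[(a)] no $y_i$ lies in $\G_2$, and $G=C_G(y_1)\cdots C_G(y_r)\G_2$;
\item[(b)] if $i\neq j$, $g\in C_G(y_i)$ and $h\in C_G(y_j)$, then $[g,h]\sim[g',y_j]$ for some $g'\in C_G(y_i)$.
\end{enumerate}
The tuple $\bar x$ clearly satisfies (a), and it satisfies (b) by \eqref{bil}. So its whole orbit satisfies $\beta$.

Conversely, assume $\beta(\bar y)$. Let $K$ be the fraction field of $R$, and let $v_i\ne0$ be the image of $y_i$ in $L_1=R^r\subseteq K^r$. The coordinates of the bracket of two vectors in $L_1$ are their $2\times2$ minors, so the bracket vanishes exactly when the vectors are dependent over $K$. Thus the image of $C_G(y_i)$ in $L_1$ is $I_iv_i$ for a set $I_i\subseteq K$ containing $1$. By (a),
\begin{equation}\label{sum}
R^r=I_1v_1+\dots+I_rv_r.
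\end{equation}
In particular the $v_i$ form a basis of $K^r$. So for $i\ne j$ we have $[v_i,v_j]\neq0$, and (b) gives $I_j\subseteq I_iI_j\subseteq I_i$. Hence all the $I_i$ equal one multiplicatively closed set $I$. By \eqref{sum}, multiplication by any element of $I$ maps $R^r$ into itself, so $I\subseteq R$. Therefore $v_1,\dots,v_r$ is an $R$-basis of $L_1$.

Define $\theta\colon G\to G$ by
\[
\theta(u_1^{a_1}\cdots u_n^{a_n})=u_1(\bar y)^{a_1}\cdots u_n(\bar y)^{a_n}.
\]
The equation $\theta(gh)=\theta(g)\theta(h)$ is polynomial in the coordinates of $g$, $h$ and $\bar y$. Over $\Z$ it holds for all $g,h,\bar y$, because $N(\Z)$ is free nilpotent. So it holds over $R$. The endomorphism $\theta$ preserves each $\G_k$ and induces on $L$ the invertible linear substitution $X_i\mapsto v_i$. It is thus bijective on every $L_k$, and so it is an automorphism taking $\bar x$ to $\bar y$.
\end{proof}

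\begin{proof}[Proof of Lemma~\ref{ring}]
Since $G=C_1\cdots C_r\G_2$ and $H\preceq G$, each $h\in H$ can be written as $h_1\cdots h_rv$ with $h_i\in H\cap C_i$ and $v\in\G_2$. Then $\lambda_i(h)=\lambda_i(h_i)$, so $\lambda_i(H)=\lambda_i(H\cap C_i)$. For $i\ne j$, $g\in C_i$ and $h\in C_j$, relation \eqref{bil} gives
\[
\lambda_i(g)=\lambda_j(h)\iff[g,x_j]\sim[x_i,h].
\]
For every $g\in C_i$ there is such an $h\in C_j$. If $g\in H$, then $h$ can be found in $H$. Hence $S=\lambda_i(H\cap C_i)$ does not depend on $i$.

Put $\lambda=\lambda_1$. It maps $C_1$ homomorphically onto $R^+$, and $\lambda(x_1)=1$. For $g,g',g''\in C_1$ we have
\begin{align*}
\lambda(g)=\lambda(g')&\iff g^{-1}g'\in\G_2,\\
\lambda(g)\lambda(g')=\lambda(g'')&\iff\exists h\in C_2\,
\bigl([g',x_2]\sim[x_1,h]\wedge[g,h]\sim[g'',x_2]\bigr).
\end{align*}
By induction on formulas, if $D\subseteq R$ is definable in the ring $R$ with parameters in $S$, then $\{g\in C_1:\lambda(g)\in D\}$ is definable in $G$ with parameters in $H$. If $D$ is nonempty, this set meets $H$, and so $D$ meets $S$. By the Tarski--Vaught test, $S\preceq R$.
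\end{proof}

\section{Abelian extensions and elementary equivalence}\label{sec:conv}

As in \cite{MS11}, the converse holds because the cocycles become trivial in an ultrapower. This is due to the following classical fact (see \cite{EF}), whose proof we recall.

\begin{lem}\label{split}
Let $A\le E$ be abelian groups, with $A$ $\aleph_1$-saturated and $E/A$ torsion-free. Then $A$ is a direct summand of $E$.
\end{lem}

\begin{proof}
We write the groups additively. By Zorn's lemma there is a maximal retraction $\rho\colon B\to A$ with $A\le B\le E$ and $E/B$ torsion-free. Suppose that $e\in E\setminus B$, and let $B'$ consist of the elements that have a positive multiple in $B+\Z e$. Then $E/B'$ is torsion-free. The group $B'/B$ embeds in $\Q$, so it has a countable set of representatives $e_1,e_2,\dots$.

To extend $\rho$ to $B'$ we need $\xi_k\in A$ such that $\sum n_k\xi_k=\rho(\sum n_ke_k)$ for every finite integer combination $\sum n_ke_k$ lying in $B$. Each finite part of this countable system is solvable: the group $\langle B,e_1,\dots,e_k\rangle/B$ is free abelian, so $\rho$ extends to $\langle B,e_1,\dots,e_k\rangle$. By saturation the whole system is solvable, contrary to maximality. Hence $B=E$.
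\end{proof}

\begin{prop}\label{embed}
Every group $N(S,\bar f)$ has an elementary embedding $\Phi$ into $N(S^*)$, for an ultrapower $S^*$ of $S$, such that $\Phi(g)\in g\,\G_c(S^*)$ for all $g$.
\end{prop}

\begin{proof}
Take ultrapowers by a nonprincipal ultrafilter on $\mathbb N$. The ultrapower of $N(S,\bar f)$ is $N(S^*,\bar f^*)$, where the $f^{i*}$ are the induced cocycles. The group $\G_c(S^*)$ is the ultrapower of $\G_c(S)$, so it is $\aleph_1$-saturated. As $S^*$ is torsion-free, each $E(f^{i*})$ splits by Lemma~\ref{split}, say $f^{i*}=\partial t_i$. Remark~\ref{twist} gives an isomorphism $N(S^*,\bar f^*)\to N(S^*)$. Compose it with the diagonal embedding of $N(S,\bar f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Proposition~\ref{embed}, $N(S,\bar f)\equiv N(S^*)$. The same ring formulas define $N(S^*)$ in $S^*$ and $N(R)$ in $R$. Since $S^*\equiv R$, we get $N(S^*)\equiv N(R)$.
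\end{proof}

\section{A deformation which is not a Hall completion}\label{sec:proper}

\begin{prop}\label{obstruction}
If $N(S,\bar f)\cong N(T)$ for a binomial domain $T$, then every $E(f^i)$ splits.
\end{prop}

\begin{proof}
Put $H=N(S,\bar f)$. The cocycles are symmetric, so two elements commute in $H$ exactly when they commute in $N(S)$. By Lemma~\ref{cent}, the center of $H$ is $\G_c(S)$, and $C_H(x_i)$ is its extension $E(f^i)$.

Conditions (a) and (b) defining $\beta$ are unaffected when the $y_i$ are multiplied by central elements. So Proposition~\ref{embed} shows that $H\models\beta(\bar x)$. By Lemma~\ref{basis} for the ring $T$, the isomorphism $H\to N(T)$ can be chosen to take $\bar x$ to $\bar x$. By Lemma~\ref{cent} for $T$, the center of $H$ is then a direct factor of $C_H(x_i)$.
\end{proof}

The last lemma is due to Belegradek \cite{B92}. We include a proof by counting.

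\begin{lem}\label{ext}
There is a ring $S\equiv\Z$ that admits a nonsplit abelian extension of $S^+$ by $S^+$.
\end{lem}

\begin{proof}
By compactness, there is a countable $S\equiv\Z$ with a nonzero element divisible by every positive integer. Then $S^+$ contains a copy of $\Q$, so $S^+\cong\Q\oplus B$ for some $B$.

Given a sequence $\varepsilon=(\varepsilon_k)_{k\ge1}$ of zeros and ones, adjoin to the abelian group $S^+$ generators $e_1,e_2,\dots$ subject to $e_k=(k+1)e_{k+1}+\varepsilon_k$. The resulting abelian group $E_\varepsilon$ is the increasing union of the groups $S^+\oplus\Z e_k$, and $E_\varepsilon/S^+\cong\Q$. A retraction $E_\varepsilon\to S^+$ sends $e_1$ to an element $s$ with
\[
s-\sum_{j\le k}\varepsilon_j\,j!\in(k+1)!\,S\qquad\text{for all }k\ge1.
\]
Since $k!\notin(k+1)!\,S$, the element $s$ determines $\varepsilon$. There are countably many $s$ and uncountably many $\varepsilon$, so some $E_\varepsilon$ has no retraction onto $S^+$. Then $E_\varepsilon\oplus B$ is the required extension.
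\end{proof}

\begin{proof}[Proof of Theorem~\ref{proper}]
Take $S$ and the extension $E$ from Lemma~\ref{ext}. We have $\G_c(S)\cong(S^+)^m$ for some $m\ge1$, so $E\oplus(S^+)^{m-1}$ is a nonsplit abelian extension of $\G_c(S)$ by $S^+$. Let $f^1$ be a cocycle defining it, and let $f^2,\dots,f^r$ be trivial. By Proposition~\ref{obstruction}, $N(S,\bar f)$ is not isomorphic to any $N(T)$.
\end{proof}

\end{document}
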